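\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\on}{\mathfrak{o}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}(N)}
\newcommand{\YY}{\widetilde{\mathcal{Y}}(\mathfrak{g}_N)}
\newcommand{\Vc}{\mathcal{V}^c(\mathfrak{g}_N)}
\newcommand{\R}{\overline{R}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
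\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A short construction of deformed modules]{A short construction of
deformed modules for the Etingof--Kazhdan quantum vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bagnoli and Ko\v{z}i\'{c} that the
(generalized) Yangians of classical types are deformed modules for the
Etingof--Kazhdan quantum vertex algebras. The compatible pair is obtained from
one algebra homomorphism, and the commutativity axiom is shown to follow from
associativity. The method also covers the companion theorem on reflection
algebras. That theorem is false as originally stated, for reasons of
divisibility by $h$, and we prove it on a corrected domain.
\end{abstract}

\maketitle

\section{Introduction}

Quantum vertex algebras, in the sense of Etingof and Kazhdan \cite{EK}, are
deformations of vertex algebras in which locality holds up to a braiding $\Sc$.
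The basic examples $\Vc$ come from rational $R$-matrices; see \cite{EK,JKMY} for
type $A$ and \cite{BJK} for types $B$, $C$ and $D$. A general theory of modules
was developed by Li \cite{Li0,Li1,Li2}. To bring Yangians and reflection
algebras into this theory, Bagnoli and Ko\v{z}i\'{c} \cite{BK} defined
\emph{$(\mu,\nu)$-deformed modules}. Here $(\mu,\nu)$ is a \emph{compatible
pair} of maps on the tensor square of the quantum vertex algebra. The module map
has to obey the \emph{$\nu$-associativity}
\begin{equation}\label{assoc}
Y_W(a,x+z)\,Y_W(b,x)=Y_W\big(Y(z)\,\nu(z,x)(a\ot b),x\big)
\end{equation}
and the \emph{$\mu$-commutativity}
\begin{equation}\label{comm}
Y_W(z_1)\big(1\ot Y_W(z_2)\big)\,\mu(-z_2+z_1,z_2)(a\ot b)
=Y_W(b,z_2)\,Y_W(a,z_1).
\end{equation}
Their two module theorems, together with the constructions on which they rest,
are as follows.
\begin{itemize}
\item[(A)] In all classical types and at all levels, certain explicit maps
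$\sigma$ and $\rho$ form a compatible pair on $\Vc$. The generalized Yangian
and the Yangian are $(\sigma,\rho)$-deformed modules
\cite[Prop.~4.3, Thms.~5.1 and 5.4]{BK}.
\item[(B)] In type $A$ at the critical level, a twist of $(\sigma,\rho)$ gives
an equivalent compatible pair $(\mu,\nu)$. The reflection algebra $\BB$ is a
$(\mu,\nu)$-deformed module \cite[Prop.~4.7, Thm.~6.1]{BK}.
\end{itemize}

We prove (A) in full. Statement (B) needs a correction: its formulae send a
vector divisible by $h^2$ to one which is not, so neither $\nu$ nor the module
map exists on all of $\mathcal{V}^c(\gl_N)$. We prove (B), at every level, on
the subalgebra $V^\circ$ built from the coefficients of the products
$T^+_1(u_1)\cdots T^+_n(u_n)$. These coefficients are the vectors on which the
formulae of \cite{BK} are written.

In \cite{BK}, the existence of $\sigma$ and $\rho$ is left to direct
calculations modelled on \cite{BJK,JKMY}. The Yang--Baxter equation for $\mu$ is
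obtained by a long rearrangement of matrix products, and both \eqref{assoc} and
\eqref{comm} are checked for each algebra. The sequels \cite{BK2,BK3} refer back
to that rearrangement. We replace these calculations by three observations.
\begin{enumerate}
\item The map $\rho$ comes from the algebra homomorphism which sends $T^+$ to
the product of $T^+$ and a shifted $T^-$, acting on two different copies of
$\Vc$. This gives the existence and invertibility of $\rho$ and the formula for
$Y(z)\rho(z)$. One can then \emph{define} $\sigma$ by the compatibility
condition.
\item The compatibility condition makes \eqref{comm} a consequence of
\eqref{assoc}. Hence commutativity is never checked in a module, and the
generalized reflection equation of \cite{BK} is not needed.
\item On suitable generating matrices, $\mu$ acts by conjugation with an
$R$-matrix, as $\sigma$ does. The two Yang--Baxter equations therefore have the
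same short proof.
\end{enumerate}

Each observation has a precedent. The first is close to the deformation of
vertex algebras by vertex bialgebras, due to Jing, Kong, Li and Tan \cite{JKLT}.
The second adapts the principle that associativity and skew symmetry imply
locality; for undeformed quantum vertex algebra modules, see Li's
\cite[Lemma~5.7]{Li0} and \cite[Sect.~4]{Li1}. The third uses the test
expression from the proof of \cite[Lemma~4.6]{BK}, with three $R$-matrix factors
removed. It reflects the twist equivalence between FRT and reflection equation
algebras; see Donin and Mudrov \cite{DM}. The definitions and the explicit
formulae for all the maps are due to \cite{BK}, but no result of that paper is
used.

Section \ref{sec2} recalls the Etingof--Kazhdan construction. Section \ref{sec3}
removes the commutativity axiom, and Section \ref{sec4} constructs the two
pairs. The proofs of (A) and of the corrected (B) are completed in Sections
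\ref{sec5} and \ref{sec6}. Subsection \ref{sub42} is not needed for (A).

\section{Preliminaries}\label{sec2}

All maps are $\CC[[h]]$-linear and all tensor products are $h$-adically
completed. A negative power of a sum is expanded in nonnegative powers of all
summands except the first.

\subsection{Rational $R$-matrices}

Let $N\geqslant 2$ and let $\g_N$ be $\gl_N$, $\on_N$ or $\spn_N$. Put
$i'=N+1-i$. Let $\varepsilon_i=-1$ if $\g_N=\spn_N$ and $i>N/2$, and
$\varepsilon_i=1$ otherwise. For a matrix $A=(a_{ij})$ write
$A'=(\varepsilon_i\varepsilon_ja_{j'i'})$. With $P=\sum e_{ij}\ot e_{ji}$ and
$Q=\sum\varepsilon_i\varepsilon_j\,e_{ij}\ot e_{i'j'}$, set
\begin{alignat*}{3}
R(u)&=1-\frac{hP}{u},&\qquad \Rh(u)&=uR(u)&\qquad&\text{for }\gl_N,\\
R(u)&=1-\frac{hP}{u}+\frac{hQ}{u-h\kappa},&\Rh(u)&=u(u-h\kappa)R(u)
&&\text{for }\on_N,\ \spn_N,
\end{alignat*}
where $\kappa=N/2-1$ for $\on_N$ and $\kappa=N/2+1$ for $\spn_N$. Let
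$\R(u)=f(u/h)R(u)$, with $f(u)\in 1+u^{-1}\CC[[u^{-1}]]$, be the normalized
$R$-matrix of \cite{BJK,JKMY}. It solves the Yang--Baxter equation and satisfies
$\R_{21}(u)=\R_{12}(u)=\R_{12}(-u)^{-1}$. For $\gl_N$ it also satisfies
\begin{equation}\label{cross}
\R(hN-u)^t\,\R(u)^t=1,
\end{equation}
where $t$ is the transposition in either factor.

We shall meet several matrices $L(u)$ which solve the equations
\begin{gather}
\Rh(u-v)\,L_1(u)\,L_2(v)=L_2(v)\,L_1(u)\,\Rh(u-v),\label{rtt}\\
L(u)\,L(u+h\kappa)'=1\qquad\text{(imposed for $\on_N$ and $\spn_N$ only).}
\label{orth}
\end{gather}
If the entries of one solution commute with those of another, then the product
of the two matrices is again a solution. For $u=(u_1,\dots,u_n)$ we write
\[
L_{[n]}(u|z)=L_1(z+u_1)\cdots L_n(z+u_n),\qquad L_{[n]}(u)=L_{[n]}(u|0).
\]

A \emph{block} is a finite ordered set, possibly empty, of tensor factors
$\End\CC^N$. Each factor $i$ carries a variable $u_i$. For disjoint blocks
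$\alpha$ and $\beta$ define
\[
R^{\alpha\beta}(z)=\prod_{i\in\alpha}^{\longrightarrow}
\prod_{j\in\beta}^{\longleftarrow}\R_{ij}(z+u_i-u_j),\qquad
K^{\alpha\beta}(z)=\prod_{i\in\alpha}^{\longrightarrow}
\prod_{j\in\beta}^{\longrightarrow}\R_{ij}(z+u_i+u_j).
\]
In both expressions the two product signs may be interchanged. Hence
\begin{equation}\label{flip}
R^{\beta\alpha}(-z)=R^{\alpha\beta}(z)^{-1},\qquad
K^{\beta\alpha}(z)=K^{\alpha\beta}(z).
\end{equation}
When the arguments are omitted, we mean
$R^{\alpha\beta}=R^{\alpha\beta}(x_\alpha-x_\beta)$ and
$K^{\alpha\beta}=K^{\alpha\beta}(x_\alpha+x_\beta)$. The coefficients of these
series in $h$ and the $u_i$ are rational functions of $x_\alpha$ and $x_\beta$.
For three blocks we have
\begin{equation}\label{block}
R^{\alpha\beta}R^{\alpha\delta}R^{\beta\delta}
=R^{\beta\delta}R^{\alpha\delta}R^{\alpha\beta},\qquad
R^{\alpha\beta}K^{\alpha\delta}K^{\beta\delta}
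=K^{\beta\delta}K^{\alpha\delta}R^{\alpha\beta}.
\end{equation}
Indeed, by the Yang--Baxter equation, each of $R^{\alpha\delta}$ and
$K^{\alpha\delta}$ has the form
$L^\alpha=\prod_{i\in\alpha}L_i(x_\alpha+u_i)$ for a solution $L$ of
\eqref{rtt}. Iterating \eqref{rtt} gives
$R^{\alpha\beta}L^\alpha L^\beta=L^\beta L^\alpha R^{\alpha\beta}$.

\subsection{Etingof--Kazhdan's construction}

The facts in this subsection are taken from \cite[Sect.~2.1]{EK},
\cite[Sects.~2 and 4]{JKMY} and \cite[Sect.~1.3 and Thm.~2.2]{BJK}.

The \emph{dual Yangian} $V$ is the $h$-adically complete algebra with unit
$\vac$ and generators $t_{ij}^{(-r)}$, $r\geqslant1$, whose relations are
\eqref{rtt} and \eqref{orth} for the matrix
\[
T(u)=T^+(u)=1-h\,t(u),\qquad t(u)=\sum_{i,j,r}e_{ij}\ot t_{ij}^{(-r)}u^{r-1}.
\]
As in \cite[Sect.~2.1.1]{EK}, defining relations of this kind are always
rewritten in terms of the generators and divided by $h^2$ and $h$, respectively.
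The module $V$ is topologically free.

In expressions over $V^{\ot k}$ we use blocks labelled $1,\dots,k$. We write
$T^\alpha=\prod_{i\in\alpha}T_i(u_i)$, with entries placed in the $\alpha$-th
copy of $V$. The matrices $T^\alpha$ commute with each other. The words in the
generators span a dense submodule of $V$. Therefore a map from $V^{\ot k}$ to a
topologically free module is determined by its values on all $T^1\cdots T^k$.

Fix $c\in\CC$. Put $\eta=2hc$ for $\spn_N$ and $\eta=hc$ otherwise. Then $V$ is
the level $c$ vacuum module for the double Yangian, with $T(u)$ acting by left
multiplication. The Yangian acts by a matrix $T^-(u)\equiv1\pmod h$ which solves
\eqref{rtt} and \eqref{orth}. On each vector, $T^-(u)$ is polynomial in $u^{-1}$
modulo any power of $h$. For a block $1$ of size $n$, the operator
$M^1=T^-_{[n]}(u|z+\eta/2)$ acts on the entries of $T^2$ by
\begin{equation}\label{action}
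M^1\,T^2=R^{12}(z+\eta)^{-1}\,T^2\,R^{12}(z).
\end{equation}

\begin{thm}[\cite{EK,JKMY,BJK}]\label{EKthm}
The module $V$ is an $h$-adic quantum vertex algebra, denoted by $\Vc$, with
vacuum vector $\vac$ and with
\begin{gather}
Y\big(T_{[n]}(u),z\big)=T_{[n]}(u|z)\,(M^1)^{-1},\label{Y}\\
\Sc(z)\big(T^2\,R^{12}(z-\eta)\,T^1\,R^{12}(z)^{-1}\big)
=R^{12}(z)\,T^1\,R^{12}(z+\eta)^{-1}\,T^2.\label{S}
\end{gather}
\end{thm}

From the general theory we need only the translation operator $\Dc$, which
satisfies $Y(a,z)\vac=e^{z\Dc}a$, and the \emph{skew symmetry}
\cite[Lemma~1.2]{EK},
\begin{equation}\label{skew}
Y(z)\,\Sc(z)(a\ot b)=e^{z\Dc}\,Y(b,-z)a.
\end{equation}
By \eqref{Y}, $e^{z\Dc}$ is the algebra homomorphism $T(u)\mapsto T(z+u)$.

\section{Deformed modules for $h$-adic quantum vertex algebras}\label{sec3}

In this section $V$ may be any $h$-adic quantum vertex algebra. All our pairs
have coefficients in the ring
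\[
\Oc=\CC[z^{-1},(2x+z)^{-1}][[h]]\subset\CC[z^{\pm1}][[x^{-1},h]],
\]
so we give the definitions of \cite[Sect.~3]{BK} in this case. Substitutions in
$\Oc$ are made before expanding, and maps are extended linearly over their
coefficient rings.

\begin{defn}\label{defpair}
Maps $\mu(z,x),\nu(z,x)\colon V\ot V\to V\ot V\ot\Oc$ form a \emph{compatible
pair} if, with $\mu_{\alpha\beta}=\mu_{\alpha\beta}(x_\alpha-x_\beta,x_\beta)$,
\begin{gather}
\mu_{12}\,\mu_{13}\,\mu_{23}=\mu_{23}\,\mu_{13}\,\mu_{12},\qquad
\mu_{21}\,\mu_{12}=1,\label{braid}\\
\Sc(z)\,\nu_{21}(-z,x+z)=\nu(z,x)\,\mu(z,x).\label{compat}
\end{gather}
We write $Y^\nu(a,z,x)b=Y^\nu(z,x)(a\ot b)=Y(z)\nu(z,x)(a\ot b)$. Two pairs
$(\mu,\nu)$ and $(\sigma,\rho)$ are \emph{equivalent} if
$\mu=\gamma^{-1}\sigma\gamma_{21}$ and $\nu=\rho\gamma$ for an invertible map
$\gamma$ such that $\gamma(z,x)=\gamma(-z,x+z)$.
\end{defn}

The Yang--Baxter equation in the form used in \cite{BK} is obtained by setting
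$(x_1,x_2,x_3)=(x+z_1+z_2,x+z_2,x)$ and expanding. Two further conditions are
imposed there. The coefficients of $\mu(-x+z,x)$ must lie in
$\CC[z][[x^{-1},h]]$, and $Y^\nu$ must take values in
$V[x^{-1}][[z^{\pm1},h]]$. Both are automatic over $\Oc$, because
$(\pm x+z)^{-1}\in\CC[z][[x^{-1}]]$ and $(2x+z)^{-1}\in\CC[x^{-1}][[z]]$.

Let $W=\varprojlim W/W_p$, where $W=W_0\supseteq W_1\supseteq\cdots$ are
submodules with $h^pW\subseteq W_p$. Denote by $W((z^{-1}))_\tau$ the module of
series which are bounded above in $z$ modulo every $W_p$. Define
$W((z_1^{-1},z_2^{-1}))_\tau$ in the same way, with bounds in both variables.

\begin{defn}\label{defmod}
A map $Y_W(\cdot,z)\colon V\ot W\to W((z^{-1}))_\tau$ makes $W$ a
\emph{$(\mu,\nu)$-deformed $V$-module} if $Y_W(\vac,z)=1$, the \emph{truncation
condition}
\[
Y_W(a,z_1)\,Y_W(b,z_2)w\in W((z_1^{-1},z_2^{-1}))_\tau
\qquad(a,b\in V,\ w\in W)
\]
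holds, and \eqref{assoc} and \eqref{comm} hold on every $w\in W$.
\end{defn}

\begin{pro}\label{auto}
Let $(\mu,\nu)$ be a compatible pair with $\nu(a\ot\vac)=a\ot\vac$ for all $a$.
Then the truncation condition and the $\nu$-associativity imply the
$\mu$-commutativity.
\end{pro}

\begin{proof}
By \eqref{compat} and \eqref{skew},
\begin{equation}\label{nuskew}
Y^\nu(z,x)\,\mu(z,x)(a\ot b)=e^{z\Dc}\,Y^\nu(b,-z,x+z)a.
\end{equation}
Taking $b=\vac$ in \eqref{assoc} gives $Y_W(e^{z\Dc}a,x)=Y_W(a,x+z)$ for all
$a$. Fix $w$ and $p$, and put $\overline W=W/W_p$. Modulo $h^p$, the element
$\mu(z,x)(a\ot b)$ is a finite sum $\sum a_i\ot b_i\ot g_i(z,x)$. In
$\overline W((x^{-1}))((z))$ we have
\begin{align*}
\sum g_i(z,x)\,Y_W(a_i,x+z)\,Y_W(b_i,x)w
&=Y_W\big(e^{z\Dc}\,Y^\nu(b,-z,x+z)a,\,x\big)w\\
&=Y_W\big(Y^\nu(b,-z,x+z)a,\,x+z\big)w\\
&=Y_W(b,x)\,Y_W(a,x+z)w.
\end{align*}
The first equality uses \eqref{assoc} and \eqref{nuskew}. The last is
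\eqref{assoc} for $b\ot a$, after the substitution $(z,x)\mapsto(-z,x+z)$.

This is \eqref{comm} at $z_1=x+z$, $z_2=x$, and it remains to undo the
substitution. Multiply both sides of \eqref{comm} by a power of $z_2^2-z_1^2$
which clears the denominators of the $g_i$. This operation is invertible on
$\overline W((z_1^{-1}))((z_2^{-1}))$. By the truncation condition, it moves
both sides into $\overline W[[z_1^{-1},z_2^{-1}]][z_1,z_2]$. On the latter space
the substitution is injective. Indeed, it preserves total degree, and a
homogeneous element has the form $z_2^dq(z_1/z_2)$ with $q$ a Laurent
polynomial. Its image $x^dq(1+z/x)$ vanishes only if $q=0$. Thus \eqref{comm}
holds modulo every $W_p$.
\end{proof}

\section{Compatible pairs over quantum affine vertex algebras}\label{sec4}

From now on $V=\Vc$. We write $\Ad(A)X=AXA^{-1}$.

\subsection{The pair $(\sigma,\rho)$}

\begin{lem}\label{lemrho}
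There is a unique map $\rho(z)\colon V\ot V\to V\ot V\ot\CC[z^{-1}][[h]]$ with
\begin{equation}\label{rho}
\rho(z)(T^1T^2)=T^1\,R^{12}(z+\eta)^{-1}\,T^2\,R^{12}(z).
\end{equation}
It is invertible and fixes every $a\ot\vac$. In terms of the product of the dual
Yangian,
\begin{equation}\label{Yrho}
Y^\rho(a,z)b=(e^{z\Dc}a)\,b.
\end{equation}
\end{lem}

\begin{proof}
On $E=V\ot V\ot\CC[z^{-1}][[h]]$, let $T(u)$ act on the first factor and
$T^-(z+u+\eta/2)$ on the second. The product of these two matrices solves
\eqref{rtt} and \eqref{orth} and equals $1$ modulo $h$. Since $\End E$ is
topologically free, we get an algebra homomorphism
\[
\theta\colon V\to\End E,\qquad T(u)\mapsto T(u)\,T^-(z+u+\eta/2).
\]
Define $\rho(z)(a\ot b)=\theta(a)(\vac\ot b)$. Then
\[
\rho(z)(T^1\ot b)=T^1\ot M^1b,
\]
where the matrices on the right are multiplied in block $1$. Now \eqref{action}
gives \eqref{rho}, and the case of an empty block $2$ shows that $a\ot\vac$ is
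fixed. When we apply $Y(z)$, the factor $M^1$ cancels the factor $(M^1)^{-1}$ in
\eqref{Y}. This gives \eqref{Yrho}.

Modulo $h$, the operator $\theta(t_{ij}^{(-r)})$ is the sum of
$t_{ij}^{(-r)}\ot1$ and an operator on the second factor. So, modulo $h$, the
map $\rho-1$ shortens words in the first factor and is locally nilpotent. Hence
$\rho$ is invertible on $E/hE$, and therefore on $E$.
\end{proof}

\begin{pro}\label{prosigma}
The map $\sigma(z)=\rho(z)^{-1}\,\Sc(z)\,\rho_{21}(-z)$ is the unique map with
\begin{equation}\label{sigma}
\sigma(z)(T^1T^2)=R^{12}(z)\,T^1T^2\,R^{12}(z)^{-1},
\end{equation}
and $(\sigma,\rho)$ is a compatible pair on $\Vc$.
\end{pro}

\begin{proof}
By \eqref{rho} and \eqref{flip}, the argument of $\Sc(z)$ in \eqref{S} is
$\rho_{21}(-z)(T^1T^2)$. By \eqref{rho}, the right-hand side of \eqref{S} is the
image under $\rho(z)$ of the right-hand side of \eqref{sigma}. This proves
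\eqref{sigma}, which shows that $\sigma$ has coefficients in
$\CC[z^{-1}][[h]]$. Condition \eqref{compat} holds by definition. Finally,
$\sigma_{\alpha\beta}$ acts on $T^1T^2T^3$ as $\Ad(R^{\alpha\beta})$, so
\eqref{braid} follows from \eqref{block} and \eqref{flip}.
\end{proof}

\subsection{The pair $(\mu,\nu)$}\label{sub42}

Let $\g_N=\gl_N$, with $c$ arbitrary. The twist of \cite[Lemma~4.5]{BK} and its
inverse are given by the formulae
\begin{equation}\label{gamma}
\gamma(T^1T^2)=T^1\,K^{12}(2x+z-hN)^{-1}\,T^2,\qquad
\gamma^{-1}(T^1T^2)=T^1\,K^{12}(2x+z)\,T^2.
\end{equation}

\begin{rem}\label{nogamma}
Neither formula defines a map on $V\ot V$. Take blocks of size one and
$u_1=u_2=0$. The coefficient of $e_{12}\ot e_{21}$ in $T^1T^2$ is
$h^2\,t_{12}^{(-1)}\ot t_{21}^{(-1)}$. Its prescribed images equal
$\pm h(2x+z)^{-1}\,\vac\ot\vac$ modulo $h^2$, so they are not divisible by
$h^2$. As $\rho$ is invertible, $\nu=\rho\gamma$ does not exist on $V\ot V$
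either.
\end{rem}

We therefore restrict the domain. Let $U_n^0\subset V$ be the $\CC[[h]]$-span of
the coefficients of the entries of all $T_{[k]}(u)$ with $k\leqslant n$. Let
$U_n$ be its closure in $V$, and put
\[
V^\circ=\bigcup_{n\geqslant0}U_n.
\]
This is a subalgebra which contains $h^na$ for every word $a$ of length $n$.

To define maps on $V^\circ$, let $A$ be a topologically free module. Call a
sequence $X_n(u)\in(\End\CC^N)^{\ot n}\ot A[[u_1,\dots,u_n]]$, $n\geqslant0$,
\emph{admissible} if for all $i<n$
\begin{equation}\label{adm}
\check R_i\,X_n(u)=X_n(s_iu)\,\check R_i,\qquad
\check R_i=P_{i\,i+1}\,\Rh_{i\,i+1}(u_i-u_{i+1}),
\end{equation}
where $s_i$ exchanges $u_i$ and $u_{i+1}$. For example, $L_{[n]}(u)$ is
admissible whenever $L$ solves \eqref{rtt}. If $A$ is an algebra, termwise
products and inverses of admissible sequences are admissible.

\begin{lem}\label{univ}
The module $U_n$ is the $h$-adic completion of $U_n^0$. For every admissible
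sequence there is a unique map $V^\circ\to A$ with $T_{[n]}(u)\mapsto X_n(u)$.
Likewise, a double sequence which is admissible in each of two blocks defines a
map on $V^\circ\ot V^\circ=\bigcup U_n\ot U_m$.
\end{lem}

\begin{proof}
Let $F$ be the uncompleted free algebra on the $t_{ij}^{(-r)}$. Let $F_n$ be the
span of the words of length at most $n$, and let $J$ be the ideal of relations.
We claim that
\begin{equation}\label{pbw}
\text{if $a\in F_n$ is mapped into $h^kV$, then $a\in J+h^kF_n$.}
\end{equation}
The relations lie in $F_2$, and modulo $h$ they are the commutation relations of
$t^{-1}\gl_N[t^{-1}]$. For $k\geqslant1$, the classical
Poincar\'e--Birkhoff--Witt theorem thus gives $a\in J+ha'$ with $a'\in F_n$. As
$V$ has no torsion, $a'$ is mapped into $h^{k-1}V$, and \eqref{pbw} follows by
induction.

The module $U_n^0$ lies between the images of $h^nF_n$ and $F_n$. So \eqref{pbw}
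gives $U_n^0\cap h^{n+k}V\subseteq h^kU_n^0$, which proves the first assertion.

The coefficients of the entries of $T(u)$ freely generate $F[h^{-1}]$. Hence
$T_{[n]}(u)\mapsto X_n(u)$ defines a map $F\to A[h^{-1}]$. It sends $F_n$ into
$h^{-n}A$, and it kills $J$ by \eqref{adm}. By \eqref{pbw}, it sends the kernel
of $F_n\to V$ into $\bigcap_kh^{k-n}A=0$. It thus induces maps $U_n^0\to A$,
which extend uniquely to $U_n$. For two blocks, apply the same argument to each
factor of $F\ot F$.
\end{proof}

Definitions \ref{defpair} and \ref{defmod} are read over $V^\circ$ as follows.
The maps $Y$ and $\Sc$ are those of $V$, the maps $\mu$ and $\nu$ preserve each
$U_n\ot U_m\ot\Oc$, and the coefficients of $Y^\nu$ send $U_n\ot U_m$ to
$U_{n+m}$. Proposition \ref{auto} remains valid, because $\Dc$ preserves each
$U_n$, and for $a\in U_n$, $b\in U_m$ its proof takes place inside $U_{n+m}$. By
\eqref{rho}--\eqref{sigma}, the pair $(\sigma,\rho)$ restricts to $V^\circ$.

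\begin{pro}\label{promu}
Formulae \eqref{gamma} define mutually inverse maps on each
$U_n\ot U_m\ot\Oc$. The maps $\mu=\gamma^{-1}\sigma\gamma_{21}$ and
$\nu=\rho\gamma$ form a compatible pair on $V^\circ$, which is equivalent to
$(\sigma,\rho)$.
\end{pro}

\begin{proof}
In either block, $K^{12}$ has the form $L_{[n]}(u)$ for a solution $L$ of
\eqref{rtt}. So every factor in \eqref{gamma} is admissible in both blocks, and
Lemma \ref{univ} gives the two maps. By \eqref{gamma}, they preserve
$U_n\ot U_m\ot\Oc$. For a matrix $Z$ with scalar entries, transposition in block
$2$ turns $T^1ZT^2$ into $T^1(T^2)^tZ^t$. Hence the two maps multiply
$T^1(T^2)^t$ on the right by
\[
\prod_{j}^{\longleftarrow}\prod_{i}^{\longrightarrow}\R_{ij}(hN-y_{ij})^t
\quad\text{and}\quad
\prod_{j}^{\longrightarrow}\prod_{i}^{\longleftarrow}\R_{ij}(y_{ij})^t,
\qquad y_{ij}=2x+z+u_i+u_j,
\]
where $i$ runs over block $1$ and $j$ over block $2$. These matrices are
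mutually inverse by \eqref{cross}.

The map $\gamma$ depends only on $2x+z$, which is invariant under
$(z,x)\mapsto(-z,x+z)$. Therefore
\[
\mu_{21}\mu_{12}=\gamma_{21}^{-1}\sigma_{21}\sigma_{12}\gamma_{21}=1,\qquad
\Sc\nu_{21}=\Sc\rho_{21}\gamma_{21}=\rho\sigma\gamma_{21}=\nu\mu.
\]
Only the Yang--Baxter equation remains. For an ordering $(\alpha,\beta,\delta)$
of $1,2,3$, put
\[
G^{\alpha\beta\delta}
=(T^\alpha K^{\alpha\beta}T^\beta)\,K^{\alpha\delta}K^{\beta\delta}\,T^\delta
=T^\alpha\,K^{\alpha\beta}K^{\alpha\delta}\,(T^\beta K^{\beta\delta}T^\delta).
\]
This is the image of $T^1T^2T^3$ under the invertible map
$\gamma_{\beta\delta}^{-1}\gamma_{\alpha\beta}^{-1}\gamma_{\alpha\delta}^{-1}$,
so it suffices to test the equation on $G^{321}$. By its definition,
$\mu_{\alpha\beta}$ sends $T^\beta K^{\alpha\beta}T^\alpha$ to
$\Ad(R^{\alpha\beta})(T^\alpha K^{\alpha\beta}T^\beta)$. Together with the
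second identity in \eqref{block}, this gives
\[
\mu_{\alpha\beta}\,G^{\beta\alpha\delta}
=\Ad(R^{\alpha\beta})\,G^{\alpha\beta\delta},\qquad
\mu_{\alpha\beta}\,G^{\delta\beta\alpha}
=\Ad(R^{\alpha\beta})\,G^{\delta\alpha\beta}.
\]
So the two sides of the Yang--Baxter equation send $G^{321}$ to
$\Ad(R^{23}R^{13}R^{12})\,G^{123}$ and $\Ad(R^{12}R^{13}R^{23})\,G^{123}$. These
agree by the first identity in \eqref{block}.
\end{proof}

\section{Generalized Yangians as $(\sigma,\rho)$-deformed modules}\label{sec5}

Let $\g_N$ be of any classical type. The \emph{generalized Yangian} $\YY$
\cite{KR,BK} has generators $\lambda_{ij}^{(r)}$, $r\in\mathbb{Z}$, which form
the matrix
\[
\Lc(u)=1-h\lambda(u),\qquad
\lambda(u)=\sum_{i,j,r}e_{ij}\ot\lambda_{ij}^{(-r)}u^r.
\]
One imposes \eqref{rtt} on $\Lc(u)$ and completes with respect to the two-sided
ideals $I_p$ generated by $h^p$ and all $\lambda_{ij}^{(-r)}$ with
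$r\geqslant p$. For $\on_N$ and $\spn_N$, one then factors out the closed ideal
defined by \eqref{orth}. For $W=\YY$, let $W_p$ be the closure of the image of
$I_p$.

We also allow $W$ to be the $h$-adically completed Yangian $\mathrm{Y}(\g_N)$.
In that case $\Lc(u)=1-h\lambda(u)$ denotes its generator matrix $T^-(u)$, and
$W_p=h^pW$.

\begin{thm}\label{thmA}
Let $c\in\CC$ and let $W$ be $\YY$ or $\mathrm{Y}(\g_N)$. Then $W$ has a unique
structure of $(\sigma,\rho)$-deformed $\Vc$-module such that
\begin{equation}\label{modA}
Y_W\big(T_{[n]}(u),z\big)=\Lc_{[n]}(u|z),
\end{equation}
where the right-hand side acts by left multiplication.
\end{thm}

As in the defining relations, powers of $h$ are cancelled in \eqref{modA}. Thus
the formula says that $t_{[n]}(u)$ is sent to $\lambda_{[n]}(u|z)$. In the
absence of $h$-torsion the two readings are equivalent.

\begin{proof}
The module $W((x^{-1}))_\tau=\varprojlim\,(W/W_p)((x^{-1}))$ is an algebra, and
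over it $\lambda(x+u)$ satisfies the defining relations for $t(u)$. So there is
an algebra homomorphism
\[
\phi_x\colon V\to W((x^{-1}))_\tau,\qquad t(u)\mapsto\lambda(x+u).
\]
Put $Y_W(a,x)w=\phi_x(a)w$. This is the only map which satisfies \eqref{modA},
since the words span $V$ modulo each $h^p$. The vacuum and truncation conditions
hold because $\phi_x(\vac)=1$ and the $W_p$ are two-sided ideals. The
homomorphisms $\phi_x\circ e^{z\Dc}$ and $\phi_{x+z}$ agree on generators. Hence
\eqref{Yrho} gives
\[
\phi_x\big(Y^\rho(a,z)b\big)=\phi_x\big((e^{z\Dc}a)\,b\big)
=\phi_{x+z}(a)\,\phi_x(b).
\]
This is the $\rho$-associativity, and Proposition \ref{auto} completes the
proof.
\end{proof}

Lemma \ref{lemrho}, Proposition \ref{prosigma} and Theorem \ref{thmA} together
prove statement (A).

\section{Reflection algebras as $(\mu,\nu)$-deformed modules}\label{sec6}

Let $\g_N=\gl_N$. The \emph{reflection algebra} $\BB$ of Molev and Ragoucy
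\cite{MR} is the $h$-adically completed subalgebra of $\mathrm{Y}(\gl_N)$
generated by the coefficients of the entries of $h^{-1}(B(u)-1)$, where
$B(u)=T^-(u)\,T^-(-u)^{-1}$. It is topologically free, and we filter it by the
powers of $h$. The matrix $B(u)$ satisfies the reflection equation
\begin{equation}\label{RE}
R(u-v)\,B_1(u)\,R(u+v)\,B_2(v)=B_2(v)\,R(u+v)\,B_1(u)\,R(u-v).
\end{equation}
Following \cite{BK}, we give the symbol $B_{[n]}$ a special meaning:
\[
B_{[n]}(u|x)=\prod_{i=1,\dots,n}^{\longrightarrow}\Big(B_i(x+u_i)\,
\R_{i\,i+1}(2x+u_i+u_{i+1})\cdots\R_{in}(2x+u_i+u_n)\Big).
\]
Write $B^\alpha(x)$ for the same product over a block $\alpha$. Cut $1,\dots,n$
into two consecutive blocks. Exchanging factors which act on disjoint tensor
factors gives
\begin{equation}\label{cut}
B_{[n]}(u|x)=B^1(x)\,K^{12}(2x)\,B^2(x).
\end{equation}

\begin{thm}\label{thmB}
Let $c\in\CC$. The algebra $\BB$ has a unique structure of $(\mu,\nu)$-deformed
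$V^\circ$-module such that
\begin{equation}\label{modB}
Y_{\BB}\big(T_{[n]}(u),x\big)=B_{[n]}(u|x).
\end{equation}
No map defined on all of $\mathcal{V}^c(\gl_N)$ satisfies \eqref{modB}.
\end{thm}

\begin{proof}
Given $i<n$, cut $1,\dots,n$ into three consecutive blocks, the middle one being
$\{i,i+1\}$. By \eqref{cut},
\[
B_{[n]}(u|x)=B^1(x)\,K^{12}(2x)\,B^2(x)\,K^{13}(2x)\,K^{23}(2x)\,B^3(x).
\]
Each factor satisfies \eqref{adm} for this $i$. For $B^2$ this is \eqref{RE},
the factors $K^{12}$ and $K^{23}$ are admissible in block $2$, and the other
factors do not involve that block. So Lemma \ref{univ} gives a unique map
$\phi_x\colon V^\circ\to\BB[[x^{-1}]]$ with $T_{[n]}(u)\mapsto B_{[n]}(u|x)$.
Put $Y_{\BB}(a,x)w=\phi_x(a)w$. The vacuum and truncation conditions hold, since
$\phi_x(\vac)=1$ and no positive powers of $x$ occur.

The maps $\gamma^{\pm1}$ have coefficients in $\CC[(2x+z)^{-1}][[h]]$, and both
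sides of \eqref{assoc} extend linearly over this ring. Hence we may test
\eqref{assoc} on $\gamma^{-1}(T^1T^2)=T^1K^{12}(2x+z)T^2$. Let the two blocks
carry the variables $u=(u_1,\dots,u_n)$ and $v=(v_1,\dots,v_m)$. The left-hand
side gives
\[
B^1(x+z)\,K^{12}(2x+z)\,B^2(x).
\]
Since $Y^\nu\gamma^{-1}=Y^\rho$, the right-hand side gives
$\phi_x\big(T_{[n+m]}(z+u,v)\big)=B_{[n+m]}(z+u,v|x)$. The two expressions agree
by \eqref{cut}. Proposition \ref{auto} now gives the $\mu$-commutativity.

For the last assertion, take $n=2$ and $u_1=u_2=0$ in \eqref{modB}. Apply both
sides to $1\in\BB$, and then apply the counit of the Yangian, which sends $B(u)$
to $1$. The right-hand side becomes $\R(2x)$, whose coefficient of
$e_{12}\ot e_{21}$ equals $-h/(2x)$ modulo $h^2$. The same coefficient of
$T_{[2]}(0)$ is $h^2\,t_{12}^{(-1)}t_{21}^{(-1)}$. A map defined on all of
$\mathcal{V}^c(\gl_N)$ would send it to a multiple of $h^2$, which is a
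contradiction.
\end{proof}

At $c=-N$, Proposition \ref{promu} and Theorem \ref{thmB} give the corrected
statement (B).

\end{document}
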